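# The Schmidt–White conjecture in large characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and White conjectured that, apart from eleven exceptions, every two-weight irreducible cyclic code is of subfield or semiprimitive type. We prove the conjecture for the field of order $p^m$ whenever $\log p>C(\log m)^2$, where $C$ is an absolute constant. We also prove two finiteness theorems for the exceptions, valid in all characteristics. The results are unconditional.

## 1. Introduction

Let $q=p^m$ with $p$ prime, let $N>1$ divide $(q-1)/(p-1)$, and let $C_0$ be the subgroup of index $N$ in $\mathbb F_q^*$. Put $\mathbf e(x)=\exp(2\pi\sqrt{-1}\,x)$. The Cayley graph $\mathrm{Cay}(\mathbb F_q,C_0)$ is strongly regular exactly when the Gauss periods

$$\eta(x)=\sum_{y\in C_0}\mathbf e(\mathrm{Tr}(xy)/p)\in\mathbb Z,\qquad x\in\mathbb F_q^*/C_0,$$

take two values. The same condition describes the two-weight irreducible cyclic codes. It holds if $C_0\cup\{0\}$ is a field (the *subfield* case), or if $-1$ is a power of $p$ modulo $N$ (the *semiprimitive* case). We call any other two-valued triple $(p,m,N)$ **exceptional**.

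Ikuta and Munemasa [IM] observed that exceptional triples give pseudocyclic counterexamples to A. V. Ivanov's conjecture on amorphous association schemes. The eigenmatrix of such a scheme encodes a symmetric $(N,k,\lambda)$ design, which we normalize by $k<N/2$.

**Conjecture** (Schmidt–White [SW]). The only exceptional triples are

$$(3,5,11),\ (5,9,19),\ (3,12,35),\ (7,9,37),\ (11,7,43),\ (17,33,67),$$
$$(3,53,107),\ (5,18,133),\ (41,81,163),\ (3,144,323),\ (5,249,499).$$

### Previous results

Schmidt and White gave a numerical criterion for two-valuedness and tested the conjecture by computer. Assuming the generalized Riemann hypothesis, they treated the case where $\langle p\rangle$ has index 2 in $(\mathbb Z/N)^*$. For prime $N$ and index 2, Aubry and Langevin [AL] removed this hypothesis, up to one possible exception. Feng, Hollmann, Li and Xiang [FHLX] verified the conjecture for the class of non-standard irreducible cyclic codes.

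The conjecture is listed as open in the survey [MWX] and is still taken as a hypothesis in [PV]. I know of no earlier general bound for $p$ in terms of $m$, and no earlier finiteness theorem of the kinds below.

### New results

**Theorem A.** There is an effectively computable absolute constant $C$ such that every exceptional triple satisfies
$$\log p\le C(\log m)^2 .$$

Thus the conjecture holds for $\mathbb F_{p^m}$, for all $N$ at once, when $p>m^{C\log m}$. In each degree $m$ it reduces to a finite computation.

**Theorem B.** For every $\epsilon>0$ there are only finitely many exceptional triples with $N\ge q^{\epsilon}$.

The ratio $w=(N-1)/k$ is always an integer. It equals 2 or 4 in all eleven known exceptions.

**Theorem C.**

1. Every exceptional triple satisfies $m\ll(\log_pN)^2$.
2. For each value of $w$ there are only finitely many exceptional triples.
3. The number of exceptional triples with $N\le x$ is at most $x^{O(1/\log\log x)}$.

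In Theorems B and C the prime $p$ is allowed to vary. The full conjecture is not proved here. I have not computed $C$, and Theorem C is ineffective.

The proofs study a digit-sum function $F$ coming from Stickelberger's theorem. Two-valuedness forces $F$ to be uniformly small, and we show that $F$ must take large values.

### External results used

Besides standard facts about Gauss sums, we use the following.

* **Siegel's theorem.** $|L(1,\psi)|\gg_\epsilon N^{-\epsilon}$ for nonprincipal characters $\psi$ modulo $N$. This is used only in Theorem C.
* **Transference** [B]. If all nonzero vectors of a Euclidean lattice of rank $r$ have length at least $R$, then its dual has covering radius at most $r/(2R)$.
* **The gcd theorem** [CZ]. Fix $\epsilon>0$ and a finite set of primes. All but finitely many pairs of multiplicatively independent integers $U,V>1$ composed of these primes satisfy $\gcd(U-1,V-1)<\max(U,V)^\epsilon$. This is used only in Theorem C.

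Implied constants are absolute unless stated otherwise.

## 2. The Stickelberger function

Let $H=\langle p\rangle\le(\mathbb Z/N)^*$ and $f=|H|$, so that $f\mid m$. Put $\beta(x)=1-2\{x\}$ for $x\notin\mathbb Z$, and $\beta=0$ on $\mathbb Z$. Define

$$F(a)=\sum_{i=0}^{f-1}\beta(ap^i/N),\qquad t=\max_a|F(a)|.$$

Stickelberger's theorem gives a character $\chi$ of $\mathbb F_q^*$ of order $N$, and a $p$-adic valuation $v$ with $v(p)=1$, for which the Gauss sums satisfy

$$v(G(\chi^a))=\sum_{i=0}^{m-1}\{ap^i/N\}=\frac m2\Big(1-\frac{F(a)}f\Big)\qquad(N\nmid a).\tag{1}$$

The finite Fourier expansion of $\beta$ gives

$$F(a)=\frac1\pi\sum_{r=1}^{N-1}c(r)\sin\frac{2\pi ar}N,\qquad c(r)=\frac\pi N\sum_{h\in H}\cot\frac{\pi rh}N .$$

The function $c$ is odd and $H$-invariant. Parseval's identity and $|\cot x|\le1/|x|$ for $|x|\le\pi/2$ give

$$\sum_rc(r)^2\le\pi^2t^2,\qquad\sum_r|c(r)|\le2f(1+\log N).\tag{2}$$

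Suppose $-1\notin H$. There are then $\varphi(N)/(2f)$ odd Dirichlet characters $\psi$ modulo $N$ that are trivial on $H$. Each satisfies $\sum_r\psi(r)c(r)=2fL(1,\psi)$. Parseval's identity on $(\mathbb Z/N)^*$ yields

$$\pi^2t^2\ge2f\min_\psi|L(1,\psi)|^2>0.\tag{3}$$

Call $S\subset\mathbb Z/N$ *dissociated* if no nontrivial combination of its elements with coefficients $0,\pm1$ vanishes.

**Lemma 1.** There is an effective constant $N_0$ with the following property. If $-1\notin H$, $t\le\log_2N$ and $N\ge\max(f^5,N_0)$, then:

* (a) $f\ll t^2$;
* (b) every dissociated $S\subset H$ satisfies $|S|\ll t\log(f\log N)$.

The implied constants are effective.

*Proof.* Let $M$ be the maximum of $|c(b)|$ over units $b$. By (2), $fM^2\le\pi^2t^2$. We first prove $M\gg1$, which gives (a).

Let $\mathcal H$ be the set of integers whose residues lie in $H$. Put $Y=(20f)^2$, so that $Y^2<N/2$ if $N_0$ is large. For $0<|j|\le N/2$ we have $|\frac\pi N\cot\frac{\pi j}N-\frac1j|\le\frac2N$. Hence, for $d$ prime to $N$,

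$$\Big|c(d^{-1})-\sum_{|j|\le Y,\ dj\in\mathcal H}\frac1j\Big|\le\frac{2f}Y .$$

Let $1\le D\le Y$. Multiply by $\mu(d)/d$, sum over $d\le D$ prime to $N$, and collect terms according to $u=dj$. The terms with $|u|\le D$ sum to 1, because $-1\notin\mathcal H$. Every other $u$ has at most $2\sqrt{|u|}$ positive divisors. The total error is at most $2f(1+\log Y)/Y<0.1$. Therefore

$$(1+\log D)M\ge0.9-2\sum_{u\in\mathcal H,\ D<|u|\le Y^2}|u|^{-1/2}.\tag{4}$$

The sum has at most $f$ terms. Taking $D=Y$ gives $M\gg1/\log(2f)$. It follows that $f\le(\log N)^3$ if $N_0$ is large.

The numbers $|u|\le Y^2$ with $u\in\mathcal H$ now generate a multiplicative group of rank at most 3. Indeed, four independent ones would have at least $(\log N/(8\log Y))^4>2f$ distinct power products in $[1,N]$, all with residues in $\pm H$.

An element of this group is determined by its valuations at three suitable primes. So for $x\le Y^2$, at most $(1+\log_2x)^3$ elements of $\mathcal H$ have $|u|\le x$. The sum in (4) is therefore at most $1/5$ when $D=\min(D_0,Y)$, with $D_0$ a large absolute constant. Thus $M\gg1$.

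For (b) we use a Riesz product and extract its linear term, as in Méla [M]. Choose a unit $b$ with $|c(b)|=M$, and set

$$\Psi(z)=\frac1N\sum_{a\bmod N}F(a)\prod_{s\in S}\Big(1+z\sin\frac{2\pi abs}N\Big)=\sum_jA_jz^j .$$

For $z\in[-1,1]$ the product is nonnegative, and it has mean 1 because $S$ is dissociated. Hence $|\Psi(z)|\le t$. Also $|A_1|=|S|M/\pi$.

Expand the product in exponentials at $z=1$. The absolute values of the terms with a given frequency sum to a Fourier coefficient of the probability density $\prod_s(1+\cos(2\pi abs/N))$, hence to at most 1. So (2) gives $\sum_j|A_j|\ll f\log N$.

By (a), $t\gg1$. Thus for some $J\ll\log(f\log N)$, the truncation of $\Psi$ at degree $J$ is bounded by $2t$ on $[-\frac12,\frac12]$. Bernstein's inequality for its derivative at 0 gives $|A_1|\le4Jt$. This proves (b). ∎

## 3. Arithmetic of an exceptional triple

From now on $(p,m,N)$ is exceptional. We first derive the conditions of Schmidt and White in the form we need.

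Let $\Delta\subset\mathbb F_q^*/C_0$ be one level set of $\eta$, and let $k=|\Delta|$. Let $\delta$ be the value of $\eta$ on $\Delta$ minus its other value. From $\sum_x\eta(x)=-1$ we get $k\delta\equiv-1\pmod N$.

For $N\nmid a$ we have $G(\chi^a)=\delta\chi^a(\Delta)$. So
$$n:=q/\delta^2=|\chi^a(\Delta)|^2$$
is an integer, and both $n$ and $|\delta|$ are powers of $p$. Put $\tau=\log_pn$. Since $v(G(\chi^a))\ge v(\delta)$ and $F$ is odd, (1) gives

$$t\le(f/m)\,\tau\le\tau.\tag{5}$$

By (3), $n>1$. Parseval's identity gives $k(N-k)=n(N-1)$. As $p\nmid N$, we may choose the level set so that $N-k=nw$ with $w$ an integer. Then $kw=N-1$. With $\lambda=k-n$ we obtain

$$n=\lambda(w-1)+1,\qquad N=\lambda w^2+w+1=n(w+1)+\lambda,\tag{6}$$

$$(w-1)N=nw^2-1,\qquad\delta\equiv w\pmod N.\tag{7}$$

In particular $\lambda\ge1$, $2\le w\le n$ and $nw<N<3n^2$. Both $w$ and $k$ lie in $\pm H$.

**Lemma 2.**

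* (a) If $N^-\mid N$ and $-1$ is a power of $p$ modulo $N^-$, then $N/N^-\ge\sqrt n$.
* (b) $w$ is not a power of $p$.
* (c) $t<f/4$.

*Proof.* (a) This is the classical self-conjugacy argument of Mann and Turyn. Assume $N^->1$. Let $d_j\in[0,N/N^-]$ be the fibre sizes of $\Delta$ over the quotient group of order $N^-$.

The function $F$ vanishes on multiples of $N/N^-$. By (1), every nontrivial Fourier coefficient of $(d_j)$ has valuation $\tau/2$. Fourier inversion gives $v(d_i-d_j)\ge\tau/2$ for all $i,j$. The $d_j$ are not all equal, so two of them differ by at least $\sqrt n$.

(b) Suppose $w$ is a power of $p$. Since $w-1\mid n-1$, the number $n$ is a power of $w$. By (7), $nw^2$ is a power of $p^f$. As $p^f>N>nw$, we get $p^f=nw^2$.

Thus $1/N=(w-1)/(p^f-1)$. Summing base-$p$ digits gives $F(1)=f-2\log_pw=\tau$. By (5), $m=f$. Hence $C_0=\mathbb F_w^*$, which is the subfield case.

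(c) If $t\ge f/4$, then (5) gives $q\le n^4$, that is, $|\delta|\le n^{3/2}$. By (b), $\delta\ne w$, so $|\delta|\ge N-w>nw$. It follows that $w<\sqrt n$, and that $\delta/n$ is an integer of absolute value at most $\sqrt n$.

By (7), $\delta/n\equiv w^3\pmod N$. Since $w^3+\sqrt n<N$, we have $w^3=\delta/n$. This contradicts (b). ∎

## 4. Proof of Theorem A

Put $R=16f^2$. For $d\mid f$ let $N_d=\gcd(N,\Phi_d(p))$, where $\Phi_d$ is the cyclotomic polynomial. Call $d$ **thick** if $N_d>R^{\varphi(d)}$, and **thin** otherwise. Let $\zeta_d$ be a primitive $d$-th root of unity.

We will show that the thick divisors account only for a semiprimitive factor of $N$. The remaining factor then forces $H$ to contain a large dissociated set.

**Lemma 3.** Let $d$ be thick and let $u:\mathbb Z[\zeta_d]\to\mathbb R$ be additive. There are an integer $a$ and real numbers $\varepsilon_i$ such that

$$ap^i/N\equiv u(\zeta_d^i)+\varepsilon_i\pmod1,\qquad|\varepsilon_i|\le\frac1{32f}\qquad(0\le i<f).$$

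If $d>1$, we also have $\sum_i\varepsilon_i=0$.

*Proof.* Let $\mathfrak a$ be the kernel of the map $\mathbb Z[\zeta_d]\to\mathbb Z/N_d$ sending $\zeta_d$ to $p$. Use the Euclidean norm $|\alpha|^2=\varphi(d)^{-1}\sum_\sigma|\sigma\alpha|^2$, where $\sigma$ runs over the complex embeddings. Roots of unity have length 1. By the AM–GM inequality, nonzero elements of $\mathfrak a$ have length at least $N_d^{1/\varphi(d)}>R$.

By transference, there is a linear form $u'$ within distance $f/(2R)$ of $u$ with $u'(\mathfrak a)\subset\mathbb Z$. Modulo 1 it is a character of $\mathbb Z/N_d$. So $u'(\zeta_d^i)\equiv ap^i/N$ for some $a$. Take $\varepsilon_i=(u'-u)(\zeta_d^i)$. ∎

**Lemma 4.** For odd $d$ there is an additive map $g:\mathbb Z[\zeta_d]\to\mathbb Z$ whose values on the $d$-th roots of unity have these properties: each is either positive and odd or negative and even; each has absolute value at most $2d$; and at least two thirds of them are positive.

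*Proof.* Let $\omega$ be a primitive cube root of unity. Suppose first that $d$ is a power of a prime $\ell$. The additive relations among the $d$-th roots of unity are generated by the sums over cosets of the subgroup of order $\ell$. In each coset, send $\ell-2$ elements to 1, and send the other two to $(\ell-2)\omega$ and $(\ell-2)\omega^2$. This defines an additive map to $\mathbb Z[\omega]$.

In general $\mathbb Z[\zeta_d]$ is the tensor product of these rings. The product of the maps is an additive map $\kappa$ sending each $d$-th root of unity to some $o\,\omega^j$, where $1\le o\le d$ is odd. Let $j_0$ be the residue modulo 3 that occurs least often. Take $g=-2\,\mathrm{Re}(\omega^{-j_0}\kappa)$. ∎

**Lemma 5.** All thick divisors are even, and they all have the same 2-adic valuation.

*Proof.* In each excluded case we show $t\ge f/4$, contradicting Lemma 2(c). We use

$$\beta(j/2+y)=\operatorname{sgn}(y)\,\mathbf 1[j\text{ even}]-2y\qquad(j\in\mathbb Z,\ |y|<1/2).\tag{8}$$

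If 1 is thick, then $F(N/N_1)=f(1-2/N_1)>f/4$.

If an odd $d>1$ is thick, apply Lemma 3 to $u=g/(8f)$. The linear terms in (8) sum to zero, so $F(a)=\sum_i\operatorname{sgn}g(\zeta_d^i)\ge f/3$.

Finally, suppose that $d,d'$ are thick, with 2-adic valuations $1\le\alpha<\alpha'$. Write $\zeta_d=\xi\zeta$, where $\xi$ has order $2^\alpha$ and $\zeta$ has odd order. Then

$$\mathbb Z[\zeta_d]=\bigoplus_{0\le j<2^{\alpha-1}}\xi^j\,\mathbb Z[\zeta].$$

Take $g$ on $\mathbb Z[\zeta]$ from Lemma 4, and define $\tilde g(\xi^jx)=g(x)$ on each summand. Then $\tilde g(\zeta_d^i)=\sigma_ig_i$, where $g_i=g(\zeta^i)$. Here $\sigma_i=1$ if the residue of $i$ modulo $2^\alpha$ is less than $2^{\alpha-1}$, and $\sigma_i=-1$ otherwise.

Decompose $\mathbb Z[\zeta_{d'}]$ in the same way. Choose a random additive map $z:\mathbb Z[\zeta_{d'}]\to\mathbb Z$ that vanishes on the summands with $\sigma_j=1$ and is uniformly distributed modulo 2 on the others. The root $\zeta_{d'}^i$ lies in the summand with $j\equiv i\pmod{2^{\alpha'-1}}$, and $\sigma_j=\sigma_i$ because $\alpha<\alpha'$. So $z_i=z(\zeta_{d'}^i)$ is zero if $\sigma_i=1$, and is uniform modulo 2 if $\sigma_i=-1$.

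Apply Lemma 3 to $(\frac12+\frac1{8f})\tilde g$ and to $z/2$, and let $a$ be the sum of the two resulting integers. Then

$$ap^i/N\equiv(g_i+z_i)/2+y_i\pmod1,$$

where $|y_i|<1/2$, $\operatorname{sgn}y_i=\sigma_i\operatorname{sgn}g_i$ and $\sum_iy_i=0$. By (8),

$$\mathbb E\,F(a)=-\sum_{\sigma_i=1}\mathbf 1[g_i<0]-\frac12\sum_{\sigma_i=-1}\operatorname{sgn}g_i .$$

By the Chinese remainder theorem, $g_i$ has the same distribution in the two sums. Each sum has $f/2$ terms, and $\mathbf 1[g_i<0]+\frac12\operatorname{sgn}g_i=\frac12$. Hence $\mathbb E\,F(a)=-f/4$. ∎

**Lemma 6.** A maximal dissociated subset $S$ of $H$ satisfies $\sqrt n\le(17f^6)^{|S|}$.

*Proof.* Write $X^f-1=A(X)B(X)$, where $A$ is the product of the $\Phi_d$ with $d$ thick. By Lemma 5, $A$ divides $X^h+1$ for some $h$. By Lemma 2(a), the number
$$N^+=N/\gcd(N,A(p))$$
is at least $\sqrt n$. It divides $B(p)$.

For $d\mid f$ define

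$$\rho_d(X)=\sum_{i=0}^{f-1}\ \sum_{\zeta\text{ of order }d}\zeta^{-i}X^i\in\mathbb Z[X].$$

This polynomial equals $f$ at roots of unity of order $d$, and vanishes at all other $f$-th roots of unity. So it is divisible by $(X^f-1)/\Phi_d$.

If $d$ is thin, the pigeonhole principle gives a nonzero $\alpha_d\in\mathbb Z[X]$ of degree less than $\varphi(d)$, with coefficients in $[-R,R]$, such that $N_d\mid\alpha_d(p)$. Since $N/N_d$ divides $(p^f-1)/\Phi_d(p)$, we get $N\mid\alpha_d(p)\rho_d(p)$.

If $d$ is thick, put $\alpha_d=1$. In this case $B\mid\rho_d$, so $N^+\mid\rho_d(p)$.

Thus $\Theta=\sum_{d\mid f}\alpha_d\rho_d$ satisfies $N^+\mid\Theta(p)$. It vanishes at no $f$-th root of unity. The absolute values of its coefficients sum to at most $Rf\sum_d\varphi(d)^2\le16f^5$.

The $f$ cyclic shifts of $\Theta$ form a basis of $\mathbb R[X]/(X^f-1)$. Given an integer, round its coordinates in this basis to the nearest integers and subtract. This shows that every residue modulo $N^+$ has the form $\sum_{i<f}c_ip^i$ with integers $|c_i|\le8f^5$.

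By maximality, each $p^i$ is a combination of $S$ with coefficients $0,\pm1$. So every residue modulo $N^+$ is a combination of $S$ with integer coefficients in $[-8f^6,8f^6]$. The lemma follows by counting. ∎

*Proof of Theorem A.* If $N<\max(f^5,N_0)$, the theorem follows from $p<N$ and $f\le m$. Otherwise Lemma 1 applies, by (5).

Lemma 6 gives $\log n\ll|S|\log(2f)$. Since $|S|\le f$ and $N<3n^2$, we get $\log N\ll f\log(2f)$. Lemma 1(b) and (5) now give

$$\log n\ll|S|\log(2f)\ll t\log^2(2f)\le\frac{\log n}{\log p}\,\log^2(2f).$$

Hence $\log p\ll\log^2(2f)\ll\log^2m$. ∎

## 5. Proof of Theorem B

We use the following fact twice.

**(∗)** If a nonzero polynomial $V$ has the same absolute value at more than $2\deg V$ points of a circle centred at 0, then $V$ is a monomial.

Indeed, on that circle $|V|^2$ is a trigonometric polynomial of degree at most $\deg V$, so it is constant. If $V$ had two terms, its highest and lowest terms would produce a nonzero frequency.

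Suppose there is an infinite sequence of exceptional triples with $N\ge q^\epsilon$. We pass to subsequences freely, and constants may depend on the sequence. We have $N\to\infty$ and $m\ll\log N$. Theorem A gives $p=N^{o(1)}$. Since $N<p^f\le N^{1/\epsilon}$, we also have $f\asymp\log_pN\to\infty$.

### Step 1. There is $c>0$ with $w,\lambda\ge N^c$

For $x\in\pm H$, the pigeonhole principle gives $x^j\equiv p^i\pmod N$ with $1\le j\ll1$ and $p^{|i|}\le N^{1/4}$.

If $w=N^{o(1)}$, take $x=w$. The congruence is then an equality, contradicting Lemma 2(b).

If $\lambda=N^{o(1)}$, take $x=k$. Let $\kappa$ be a complex root of $X^2-X+\lambda$. Since $k^2-k+\lambda=\lambda N$, there is a ring homomorphism $\mathbb Z[\kappa]\to\mathbb Z/N$ with $\kappa\mapsto k$. So the norm of $p^{\max(0,-i)}(\kappa^j-p^i)$ is divisible by $N$.

This norm is at most $N^{1/2+o(1)}$, so it is zero. Thus $\lambda^j=p^{2i}$. As $\lambda\mid n-1$, we get $\lambda=1$ and $w=n$, again contradicting Lemma 2(b).

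### Step 2. Stabilizing the order

If $\tilde N\mid N$ and $N/\tilde N$ is bounded, then the order $\tilde f$ of $p$ modulo $\tilde N$ eventually satisfies $f/\tilde f\le2/\epsilon$. Choose a subsequence and such divisors $\tilde N$ so that the integer $f/\tilde f$ is constant and as large as possible.

Dividing $\tilde N$ by a further bounded factor then does not lower the order. For every $a$, (5) gives

$$\Big|\sum_{i<\tilde f}\beta(ap^i/\tilde N)\Big|\le\tau.\tag{9}$$

### Step 3. A sparse congruence

Define $M$ by $p^M\le nw^{1/4}<p^{M+1}$. By Step 1, $p^M=o(\tilde N)$, and $M-\tau\ge8\vartheta\tilde f$ for some fixed $\vartheta\in(0,1)$.

Choose independent digits $d_1,\dots,d_M$ as follows. With probability $1-\vartheta$ the digit is 0, and otherwise it is uniform on $\{0,\dots,p-1\}$. Let $\xi$ be independent and uniform on $[0,1)$. Put

$$x=\sum_{i=1}^Md_ip^{-i}+\xi p^{-M},\qquad a=\lceil\tilde Nx\rceil .$$

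For $0\le i<M$, the number $ap^i/\tilde N$ is congruent modulo 1 to $\{p^ix\}+p^i(a/\tilde N-x)$. This is almost surely positive and has mean at most $\vartheta/2+2p^{i-M}$. Since $\beta(y)\ge1-2y$ for all $y>0$,

$$\sum_{i<M}\mathbb E\,\beta(ap^i/\tilde N)\ge(1-\vartheta)M-O(1).$$

By (9), the terms with $M\le i<\tilde f$ have total expectation at most $-6\vartheta\tilde f$. Hence there is $j$ with

$$M+\vartheta\tilde f\le j\le(1-\vartheta)\tilde f,\qquad\mathbb E\,\beta(ap^j/\tilde N)\le-\vartheta .\tag{10}$$

So the distribution of $ap^j/\tilde N$ modulo 1 does not tend to the uniform distribution. By Weyl's criterion, there is a fixed integer $r\ge1$ such that $|\mathbb E\,\mathbf e(au/\tilde N)|\gg1$ on a subsequence, where $u\ne0$ is the least absolute residue of $rp^j$ modulo $\tilde N$.

Conditioning on the digits and summing a geometric series bounds this expectation by $O(p^M/|u|)+o(1)$. Thus $|u|\ll p^M=o(\tilde N)$, and therefore $|\mathbb E\,\mathbf e(ux)|\gg1$.

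The last expectation factors over the digits. Write $\|\cdot\|$ for the distance to $\mathbb Z$. If $\|u/p^i\|\ge1/(2p)$, the $i$-th factor has absolute value at most

$$1-\vartheta+\frac{\vartheta}{p\sin(\pi/2p)}\le1-\frac\vartheta4 .$$

So this happens for only boundedly many $i\le M$. For every other $i\le M$, the least absolute residues of $u$ modulo $p^i$ and $p^{i-1}$ coincide. Telescoping gives

$$rp^j\equiv u=\sum_{l=1}^Wc_lp^{e_l}\pmod{\tilde N},\qquad W\ll1,\quad|c_l|\ll p,\quad0\le e_l\le M.\tag{11}$$

### Step 4. A polynomial congruence

Fix a small $\gamma>0$. Constants in $O(\gamma)$ are independent of $\gamma$. We reduce the degree of (11) by simultaneous approximation, a device used for sparse polynomials in [CFKLLS].

By Dirichlet's theorem there is a bounded integer $D\ge1/\gamma$ with $\|De/\tilde f\|\le\gamma$ for every $e\in\{j,e_1,\dots,e_W\}$. We may assume that $D$ is constant. Put

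$$y=\lceil\tilde f/D\rceil,\qquad Y=p^y,\qquad T(X)=X^D-p^{Dy-\tilde f}.$$

Then $\tilde N\mid T(Y)$ and $N^{1/(2D)}\le Y\le N^{2/(\epsilon D)}$. In particular $Y\le N^{O(\gamma)}$. The roots of $T$ are distinct and lie on a circle whose radius is a rational power of $p$ in $[1,p)$.

Write each of the exponents as $e=y\nu(e)+\rho(e)$, with $0\le\nu(e)\le D$ and $|\rho(e)|\le2\gamma y$. Define

$$U(X)=\sum_lc_lp^{\rho(e_l)}X^{\nu(e_l)},\qquad P(X)=p^{\lceil2\gamma y\rceil}\big(rp^{\rho(j)}X^{\nu(j)}-U(X)\big).$$

Then $U(Y)=u$, $P\in\mathbb Z[X]$ and $\tilde N\mid P(Y)$.

Let $Q\in\mathbb Z[X]$ be the monic gcd of $P$ and $T$. Its coefficients are at most $N^{o(1)}$ in absolute value, and $Q(Y)\sim Y^{\deg Q}$.

The product of $P(\alpha)$ over the roots $\alpha$ of $T/Q$ is a nonzero integer $\mathcal R$ in the ideal $(P,T/Q)$. Its absolute value is at most $Y^{5\gamma D}\le N^{O(\gamma)}$. Since $\mathcal RQ\in(P,T)$, we obtain

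$$N':=\gcd(\tilde N,Q(Y))\ge N^{1-O(\gamma)}.\tag{12}$$

In particular $Q$ is not constant. At all its roots, $|U|$ has the same value, which is $r$ times a rational power of $p$.

Suppose $U$ is a monomial. Its coefficient is rational, so $u=\pm rp^i$ for an integer $i$, and $-O(1)\le i\le M+O(1)$. Then

$$p^{j-i}\equiv\pm1\pmod{\tilde N/\gcd(\tilde N,r)},$$

and $0<j-i<\tilde f$ by (10). The plus sign contradicts Step 2. The minus sign contradicts Lemma 2(a).

By (∗), therefore, $\deg Q\le2\deg U$. Since $Y^{\deg U}\le p^MY$,

$$Y^{\deg Q}\le n^2w^{1/2}N^{O(\gamma)}.\tag{13}$$

### Step 5. The number $w$ is a power of $p$

As $w\in\pm H$, we can write $w\equiv\pm p^\rho Y^h\pmod{\tilde N}$ with $0\le h\le D$ and $|\rho|\le y/2$. Let $b$ be the largest integer with $Y^{b+1}\le N'$. Then $0<b<\deg Q$ and $Y^b\ge N^{1-O(\gamma)}$.

Consider the conditions

$$B\equiv X^hA\pmod Q,\qquad\deg A\le\deg Q-b,\qquad\deg B<b .$$

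They form $\deg Q$ homogeneous linear equations in $\deg Q+1$ unknowns. By Cramer's rule there is a nonzero solution $A,B\in\mathbb Z[X]$ with coefficients of size at most $N^{o(1)}$. Necessarily $A\ne0$, and so $A(Y)\neq0$. We have

$$p^\rho B(Y)\equiv\pm wA(Y)\pmod{N'}.$$

Clear the denominator if $\rho<0$. The left side then has absolute value at most $Y^b$. By (13) and $nw<N$, the right side has absolute value at most

$$wY^{\deg Q-b+1}\le w^{-1/2}N^{1+O(\gamma)}.$$

For small $\gamma$, both bounds are $o(N')$, by Step 1 and (12). Therefore

$$B(Y)/A(Y)=\pm wp^{-\rho}.$$

Write $B/A=B_1/A_1$ with $A_1,B_1\in\mathbb Z[X]$ coprime. Their coefficients and their resultant have size at most $N^{o(1)}$. If $\deg A_1\ge1$, then the reduced denominator of $B_1(Y)/A_1(Y)$ is at least $YN^{-o(1)}$. But the denominator of $wp^{-\rho}$ is at most $Y^{1/2}$.

So $V=B/A$ is a polynomial, and $Y^{\deg V}\le wY$. By (6) and Step 1, for small $\gamma$,

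$$Y^{2\deg V}\le N^{1+O(\gamma)}/\lambda<Y^b .$$

At least $b>2\deg V$ roots $\alpha$ of $Q$ are not roots of $A$, and $V(\alpha)=\alpha^h$ at each of them. By (∗), $V$ is a monomial. Its coefficient is rational and its absolute value is a rational power of $p$, hence an integral power of $p$. So $w=\pm p^\rho V(Y)$ is a power of $p$. This contradicts Lemma 2(b). ∎

## 6. Proof of Theorem C

**Part 1.** Siegel's theorem, (3) and (5) give $f\ll N^{1/10}\log^2N$. So Lemma 1(a) applies for large $N$, and $f\ll t^2$. For bounded $N$ the same estimate follows from (3). Now (5) gives

$$m\le m^2/f\ll\tau^2\le(\log_pN)^2 .$$

Since $p<N$, it also follows that each $N$ occurs in only finitely many exceptional triples.

**Part 2.** We apply the gcd theorem to multiplicative orders, following the idea of [CRZ]. There are more than $2f$ pairs $(i,j)$ with $0\le i\le\tau/2$ and $0\le j\le4f/\tau$, and each $w^jp^i$ lies in $\pm H$. Since $\tau<f\ll\tau^2$, the pigeonhole principle gives

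$$w^jp^i\equiv1\pmod N,\qquad1\le j\ll\tau,\qquad|i|\le\tau/2 .$$

By Lemma 2(b) this congruence is not an equality, so $w^j>\sqrt n$. Hence $\log p\ll\log w$. We may therefore fix both $w$ and $p$.

The integers $U=nw^2$ and $V=w^jp^iU$ exceed 1, are congruent to 1 modulo $N$, and are composed of primes dividing $pw$. Both are at most $N^{O_w(1)}$.

They are multiplicatively independent. Otherwise $(j,i)$ would be proportional to $(2,\tau)$, forcing $j=1$ and $i=\tau/2$. This is impossible because $1<w\sqrt n<N$.

As $N\mid\gcd(U-1,V-1)$, the gcd theorem bounds $N$.

**Part 3.** Let $N\le x$. Part 1 leaves $O(\log^2x)$ choices for $m$. Theorem A then leaves $\exp(O((\log\log x)^2))$ choices for $p$. There are $O(\log x)$ choices for $n$. By (6), $N$ is determined by $n$ and the divisor $w-1$ of $n-1$. The divisor bound leaves $x^{O(1/\log\log x)}$ choices for $w$. ∎
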